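\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{subsection}
\newcommand\dmer{DM^{eff}_{R}}
\newcommand\dmers{DM^{eff}_{-,R}}
\newcommand\obj{\operatorname{Obj}}
\newcommand\homm{\operatorname{Hom}}
\newcommand\ihom{\underline{\operatorname{Hom}}}
\newcommand\co{\operatorname{Cone}}
\newcommand\fib{\operatorname{Fib}}
\newcommand\spe{\operatorname{Spec}}
\newcommand\tw[1]{\langle #1\rangle}
\newcommand\mg{\mathcal{M}}
\newcommand\oo{\mathbf{1}}
\newcommand\yy{\mathbf{Y}}
\newcommand\ff{\mathbb{F}}
\newcommand\z{\mathbb{Z}}
\newcommand\q{\mathbb{Q}}
\newcommand\p{\mathbb{P}}
\newcommand\xx{\mathcal{X}}
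\newcommand\ro{\mathcal{O}}
\newcommand\cf{\mathcal{F}}
\newcommand\cg{\mathcal{G}}
\newcommand\cu{\underline{C}}
\newcommand\hu{\underline{H}}
\newcommand\ep{\epsilon}
\newcommand\ka{\kappa}
\newcommand\de{\delta}
\newcommand\la{\lambda}

\begin{document}
\title{The dimension and slice filtrations on motives: arbitrary coefficients and the role of boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M. Bondarko proved that a bounded above $R$-linear motivic complex over a perfect field $k$ that has dimension at most $m$ and is an $i$th Tate twist is the twist of a complex of dimension at most $m-i$, provided that the exponential characteristic of $k$ is invertible in $R$. We show that the hypothesis on $R$ can be removed and that the boundedness hypothesis cannot. The statement holds for every $R$. On the other hand, it fails for unbounded complexes over $\mathbb{C}(a,b,t)$ as soon as some odd prime is not invertible in $R$; for $R=\z$ it fails already when $(m,i)=(3,1)$. It follows that a conjecture of J. Ayoub does not extend to these coefficient rings.
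\end{abstract}

\tableofcontents

\section*{Introduction}

The category $\dmer$ of unbounded $R$-linear motivic complexes over a perfect field $k$ is filtered by the twists $\dmer(i)$, and also by the localizing subcategories $d_{\le m}\dmer$ generated by smooth varieties of dimension at most $m$. It is natural to expect that
\[
\obj d_{\le m}\dmer\cap\obj\dmer(i)=\obj d_{\le m-i}\dmer(i).\tag{$*$}
\]
Bondarko \cite[Theorem 2.1.1, Proposition 2.3.3]{bo} proved this equality under two restrictions. The objects have to be bounded (above for the homotopy $t$-structure, or below for the Chow weight structure), and the exponential characteristic $p$ of $k$ has to be invertible in $R$. For an arbitrary element of the left hand side he showed that it is weight-degenerate modulo the right hand side. As far as we know, neither restriction has been removed since. Chow weight structures for general $R$ were constructed in \cite{bk}, but \cite[Remark 2.3.4(3)]{bo} explains why they do not give $(*)$.

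We decide both questions. Theorem \ref{tpos} says that $(*)$ holds for bounded above complexes for \emph{every} $R$; in particular, it holds integrally in positive characteristic. The proof uses residues along valuations in place of weights, and so it needs neither resolution of singularities nor alterations.

Theorem \ref{tneg} says that $(*)$ is \emph{false} for unbounded complexes. Let $\ell$ be an odd prime that is not invertible in $R$, and let $k=\mathbb{C}(a,b,t)$. Then $(*)$ fails whenever $m-i=\ell-1$ and $i\ge \ell-2$. Thus for $R=\z$ it fails for all the pairs $(m,i)=(i+2,i)$ with $i\ge1$.

The counterexample is a telescope. It combines a nilpotent correspondence on a Severi--Brauer variety, which lowers the twist, with a square zero class coming from Kummer extensions, which raises it. These nilpotence properties place the telescope in the left hand side of $(*)$. To keep it out of the right hand side we construct a cohomological operation of degree $3$ on motives of dimension at most $\ell-1$, using their models over a discrete valuation ring.

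The case of $\q$-algebras is different. There $(*)$ would follow from Ayoub's Conjecture 4.22 in \cite{ay}, which predicts that $\ihom(R(1),-)$ lowers the dimension by one. We do not settle this case; see Remark \ref{rend}.

The text is arranged as follows. In \S\ref{sprel} we fix notation and collect some general facts. The theorem on bounded above complexes occupies \S\ref{spos}. In \S\ref{scons} we construct the counterexample, and in \S\ref{sdet} we bound its dimension from below.

\section{Preliminaries}\label{sprel}

In \S\ref{snot} we describe the orthogonal of $d_{\le m}\dmer$ in terms of stalks. In \S\ref{sneg} we recall how additive functors on negative generators give cohomology theories.

\subsection{Motivic complexes and their stalks}\label{snot}

Let $k$ be a perfect field and $R$ a commutative unital ring. Our references for the categories $\dmer\subset DM_R$ are \cite{bv} and \cite{mvw}. Cones and fibres are taken in the underlying stable $\infty$-categories.

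\begin{itemize}
\item $\mg(X)$ is the motive of $X$ and $\oo$ is the unit object. We set $M\tw{i}=M(i)[2i]$ and $M\{i\}=M(i)[i]$.
\item We abbreviate $d_{\le m}\dmer$ to $d_{\le m}$ (it is zero for $m<0$), and put $DM_{[r,s]}=d_{\le s-r}\tw{r}$. Since $\mg(X)\tw{j}$ is a retract of $\mg(X\times\p^j)$, the category $DM_{[r,s]}$ grows with the interval $[r,s]$.
\item A \emph{function field} is a finitely generated extension of the base field. Its \emph{dimension} is its transcendence degree.
\item $HI$ is the category of homotopy invariant Nisnevich sheaves with transfers, and $h_n(M)\in HI$ is the cohomology sheaf of $M$ in degree $-n$. We call $M$ \emph{connective} if $h_n(M)=0$ for $n<0$. The category $\dmers$ consists of the shifts of connective objects.
\item $M_{-1}=\ihom(\oo\{1\},M)$ is the contraction of $M$.
\end{itemize}

We use the following theorems of Voevodsky, valid for all $R$. The objects $\mg(X)$ are connective, and $-\{1\}$ preserves connectivity. For $F\in HI$ and a smooth connected $X$ the map $F(X)\to F(k(X))$ is injective. The contraction commutes with all $h_n$. Lastly, $(M\{1\})_{-1}\cong M$ by the cancellation theorem \cite{vcan}.

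\begin{lem}\label{lorth}
1. An object $M$ of $\dmer$ is right orthogonal to $d_{\le m}$ if and only if $h_n(M)(K)=0$ for all $n$ and all function fields $K$ of dimension at most $m$.

2. For a connective $M$ there is a distinguished triangle $M'\to M\to M''$ with $M'\in d_{\le m}$, and with $M''$ connective and right orthogonal to $d_{\le m}$.
\end{lem}
\begin{proof}
1. The group $h_n(M)(K)$ is the colimit of $\homm(\mg(U)[n],M)$ over the smooth models $U$ of $K$; this gives one implication. Conversely, if these stalks vanish, then all $h_n(M)$ vanish on the small Nisnevich site of any smooth $X$ of dimension at most $m$. Hence so does the hypercohomology of $X$.

2. Consider the $t$-structure generated by the $\mg(X)$ with $\dim X\le m$ \cite[Theorem A.1]{ajs}. It gives a triangle in which $M'$ is obtained from these objects by extensions, coproducts and $[1]$, and $\homm(\mg(X)[n],M'')=0$ for $n\ge0$. So $M'$ and $M''$ are connective, and assertion 1 applies to $M''$.
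\end{proof}

\subsection{Cohomology theories and negative generators}\label{sneg}

Let $\cu$ be a triangulated category compactly generated by a small full additive subcategory $\hu$. Assume that $\hu$ is \emph{negative}, that is, $\homm(P,P'[n])=0$ for $P,P'\in\hu$ and $n>0$. An \emph{$\hu$-module} is an additive functor from $\hu^{op}$ to abelian groups; it extends uniquely to retracts.

\begin{pr}\label{pheart}
1. The objects $F$ such that $\homm(P,F[n])=0$ for all $P\in\hu$ and $n\ne0$ form the heart of a $t$-structure on $\cu$. The functor $F\mapsto\homm(-,F)$ identifies this heart with the category of $\hu$-modules.

We write $\underline{F}$ for the object that corresponds to a module $F$.

2. Let $W$ have a finite filtration with factors $W_n[n]$, where the $W_n$ are retracts of objects of $\hu$, and let $W_\bullet$ be the complex given by the boundary maps. Then $\homm(W,\underline F[n])\cong H^n(F(W_\bullet))$. Up to sign, this is compatible with the connecting maps for short exact sequences of modules.

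3. A cohomology theory on $\cu$ that converts coproducts into products and is concentrated in degree $0$ on $\hu$ is determined by its restriction to $\hu$.
\end{pr}
\begin{proof}
For assertion 1 see \cite[Theorem 4.5.2]{bws}. The spectral sequence of the filtration has a single row, which gives assertion 2. Assertion 3 follows from assertion 1 and Brown representability \cite[Theorem 8.3.3]{nee}.
\end{proof}

\section{Bounded above complexes with arbitrary coefficients}\label{spos}

In \S\ref{sres} we prove a lemma on contractions of sheaves, and in \S\ref{sint} we deduce the intersection formula. Both $k$ and $R$ are arbitrary here.

\subsection{Residues of sections of small dimension}\label{sres}

By the main theorem of \cite{deg}, for $F\in HI$ the stalks of $F$ and $F_{-1}$ are two consecutive components of a cycle module in the sense of \cite{rost}. So for each divisorial valuation $v$ of a function field $K$ there is a residue map $\partial_v:F(K)\to F_{-1}(\ka(v))$, and these maps obey Rost's rules (R3a)--(R3d).

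\begin{lem}\label{lres}
Let $F\in HI$ be generated, as a sheaf with transfers, by its sections over smooth varieties of dimension at most $m$. If $F_{-1}$ vanishes on all function fields of dimension less than $m$, then $F_{-1}=0$.
\end{lem}
\begin{proof}
Let $K$ be a function field. A finite correspondence from $\spe K$ to $X$ is a zero-cycle on $X_K$. Hence $F(K)$ is generated by elements $\operatorname{Tr}_{L/K}(s_L)$, where $L/K$ is finite, $K'\subset L$ has dimension at most $m$, and $s\in F(K')$.

Let $v$ be a divisorial valuation of $K$. By (R3b) the residue of $\operatorname{Tr}_{L/K}(s_L)$ at $v$ is the sum of the transfers of $\partial_w(s_L)$ over the extensions $w$ of $v$ to $L$. If $w$ is trivial on $K'$, then $\partial_w(s_L)=0$ by (R3c). Otherwise its restriction $w'$ to $K'$ is divisorial by Zariski's lemma, so $\ka(w')$ has dimension less than $m$. By (R3a) the element $\partial_w(s_L)$ is a multiple of the image of $\partial_{w'}(s)\in F_{-1}(\ka(w'))=0$.

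Thus all the residue maps on $F$ are zero. By (R3d) every element of $F_{-1}(K)$ is the residue of an element of $F(K(x))$.
\end{proof}

\subsection{The intersection formula}\label{sint}

\begin{theo}\label{tpos}
For any perfect field $k$, any $R$ and any $m,i\ge0$ we have
\[
\obj\dmers(i)\cap\obj d_{\le m}\dmer=(\obj\dmers\cap\obj d_{\le m-i}\dmer)(i).
\]
\end{theo}
\begin{proof}
The inclusion $\supset$ is clear. For the other one, by induction on $i$ it is enough to show that a connective $N$ with $N\{1\}\in d_{\le m}$ belongs to $d_{\le m-1}$.

Since $d_{\le m-1}\{1\}\subset d_{\le m}$, Lemma \ref{lorth}(2) lets us assume that $N$ is right orthogonal to $d_{\le m-1}$. We have to prove that $N=0$. Suppose not. After a shift, $N$ is connective and $h_0(N)\ne0$. Put $F=h_0(N\{1\})$; then $F_{-1}\cong h_0(N)$.

Let $F'\subset F$ be generated by the sections over varieties of dimension at most $m$. By Lemma \ref{lorth}(1), the sheaf $F/F'$ is right orthogonal to $d_{\le m}$. So the composite $N\{1\}\to F\to F/F'$ vanishes, and $F=F'$. By the same lemma $F_{-1}$ vanishes on function fields of dimension less than $m$. Now Lemma \ref{lres} gives $h_0(N)=0$, a contradiction.
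\end{proof}

\begin{rema}
1. Chow motives are connective. Hence for $1/p\in R$ all Chow-weight bounded below objects lie in $\dmers$, and the theorem contains both intersection statements of \cite[\S2]{bo}.

2. Restricting a valuation to a subfield is the familiar argument for the functoriality of unramified elements; cf. \cite{mer}. Here it replaces the factorization of Chow correspondences from \cite{bs} on which \cite{bo} relies.
\end{rema}

\section{An unbounded element of the intersection}\label{scons}

In \S\ref{ssb} we collect facts on a Severi--Brauer variety. In \S\ref{stel} we construct an effective motive $N$ and show that it belongs to $DM_{[1-d,d]}$.

From now on $\ell$ is an odd prime, $d=\ell-1$, $k_0=\mathbb{C}(a,b)$ and $k=k_0(t)$. Unless we say otherwise, motives and Chow groups have coefficients in $\ff=\z/\ell$.

\subsection{A Severi--Brauer variety and its special fields}\label{ssb}

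Let $A$ be the symbol algebra $(a,b)$ of degree $\ell$ over $k_0$. It is a division algebra, and its Severi--Brauer variety $Y$ has dimension $d\ge 2$. An extension $K$ of $k_0$ is \emph{split} if it splits $A$; then $h$ denotes the hyperplane class of $Y_K\cong\p^d$. There is a divisor class $\xi$ on $Y\times Y$ that becomes $h_2-h_1$ over split fields.

We call a function field over $k_0$ \emph{special} if it is isomorphic over $k_0$ to a finite extension of $k_0(Y)$ of degree prime to $\ell$. An irreducible variety is called split or special if its function field is. All residue fields of a smooth split variety are split.

The next proposition is known. Its fourth part is the incompressibility of $Y$; cf. \cite{kar}.

\begin{pr}\label{psb}
Let $K$ be an extension of $k_0$, and let $\ka$ be special.

1. If $K$ is not split, then all cycles of dimension less than $d$ on $Y_K$ have degree divisible by $\ell$.

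2. The degree map is injective on the integral Chow group of zero-cycles of $Y_K$.

3. Over a split field, every element of $CH^d(Y\times Y)$ becomes a multiple of the diagonal.

4. If $k_0\subset\ka_0\subset\ka$ and $\ka_0$ is split, then $\ka_0$ is special and $[\ka:\ka_0]$ is prime to $\ell$. In particular, $\ka$ is not ruled and $a$ is not an $\ell$th power in $\ka$.

5. Let $E$ be a smooth split variety of dimension at most $d$. If $E$ has a $\ka$-point, then $E$ is special and this point lies over the generic point of $E$. The same holds for closed points of $E_\ka$ of degree prime to $\ell$.
\end{pr}
\begin{proof}
1. Take a subvariety of dimension $r<d$. Its Hilbert polynomial takes values divisible by $\ell$ at $1,\dots,\ell-1$, since the corresponding cohomology groups come from modules over division algebras of degree $\ell$. Its degree is the $r$th difference of these values.

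2. This is a theorem of Panin; see \cite{cm} or \cite{kra}.

3. The first projection $Y\times Y\to Y$ is a projective bundle. By the projective bundle formula and assertion 1, our class becomes a multiple of $\xi^d$. Modulo $\ell$ we have $(h_2-h_1)^d=\sum h_1^jh_2^{d-j}$, which is the diagonal.

4. The given $\ka$-point of $Y$ and any $\ka_0$-point of $Y$ define a $d$-dimensional subvariety of $Y\times Y$. Its degree over the first factor is prime to $\ell$. By assertion 3 so is its degree over the second factor. Hence $k_0(Y)$ embeds into $\ka_0$, and $\ka$ has degree prime to $\ell$ over the image. For the last sentence note that $\ka_1$ is split if $\ka_1(x)$ is, and that $k_0(a^{1/\ell})$ is split.

5. Apply assertion 4 to the residue field of the image point.
\end{proof}

Let $E$ be a smooth projective $k_0$-variety and $\beta\in CH^d(E\times Y)$. For a split $K$ we define
\[
\la_\beta:CH_1(E_K)\to\ff,\qquad C\mapsto\deg(h\cdot\beta_*C)=\deg(\beta^*h\cdot C).
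\]
If $E$ is special, we fix the closure $\beta_E$ of the graph of a rational map $E\dashrightarrow Y$ of degree prime to $\ell$, and we put $\la_E=\la_{\beta_E}$.

\begin{lem}\label{llam}
Let $E$ be irreducible of dimension $d$, let $\beta$ have degree $n$ over $E$, and let $\ka$ be special. On $CH_1(E_\ka)$ we have $\la_\beta=n\la_E$ and $\la_E\neq0$ if $E$ is special, and $\la_\beta=0$ otherwise.
\end{lem}
\begin{proof}
If $E$ is split but not special, all zero-cycles on $E_\ka$ have degree divisible by $\ell$ by Proposition \ref{psb}(5). So $\la_\beta=0$.

In the other cases we apply Proposition \ref{psb}(2) at the generic point of $E$. If $E$ is special, we subtract $n\beta_E$ from $\beta$. If $E$ is not split, we subtract a multiple of $E\times y$, where $y\in Y$ is a closed point of degree $\ell$; note that $\la_{E\times y}=0$. It remains to show that $\la_\beta=0$ for a prime cycle $\beta$ whose image $D$ is a proper subvariety of $E$.

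If $D$ is not a divisor, then $\beta^*h=0$. Otherwise $\beta^*h=n'[D_\ka]$, where $n'$ is the degree of a curve on $Y_{k_0(D)}$. If $D$ is not split, then $\ell\mid n'$ by Proposition \ref{psb}(1). If $D$ is split, then $\deg(D_\ka\cdot C)$ is the degree of a zero-cycle on $\tilde D_\ka$, for a resolution $\tilde D$ of $D$. So it vanishes by Proposition \ref{psb}(5).

Finally, $\beta_E\circ\beta_E^t$ is a non-zero multiple of the diagonal over $\ka$ by Proposition \ref{psb}(3). So $\la_E$ does not vanish on the pullback of a line.
\end{proof}

Put $\yy=\mg(Y)$ and $\ep=\xi^{d-1}\in CH_{d+1}(Y\times Y)=\homm(\yy,\yy\tw{-1})$. The fibre of $\ep$ over the generic point of the first factor is the class of a line. Let $\pi:\yy\to\oo$ be the structure map. Since $CH_{2d}(Y\times Y)$ is generated by the fundamental class, and $CH^{-1}(Y)=0$, we have:
\begin{equation}\label{enil}
\ep^d\text{ factors through }\pi,\qquad \pi\tw{-1}\circ\ep=0,\qquad \ep^{\ell}=0.
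\end{equation}

\subsection{The telescope}\label{stel}

We first work over the field $k_1=\mathbb{C}(a,t)$, which has cohomological dimension $2$. Put
\[
u_0=a^{1/\ell},\quad u_1=t^{1/\ell},\quad u_2=(at)^{-1/\ell},\quad L_r=k_1(u_r),\quad L=L_0\times L_1\times L_2.
\]
The unit $u=(u_0,u_1,u_2)$ of $L$ has norm $1$. So the morphism $u:\mg(L)\to\oo\{1\}$ extends to a morphism $\nu_0:P\to\oo\{1\}$, where $P$ is the cone of the transfer $\oo\to\mg(L)$.

Let $Z$ be the cone of $\mg(\check C(L))\to\oo$, where $\check C(L)$ is the \v Cech simplicial scheme of $\spe L$. Objects of this kind are basic in \cite{vbk} and \cite{vi}. We have $Z\otimes\mg(L)=0$. The fibre of $\oo\to Z$ lies in the localizing subcategory generated by the $\mg(L')$, for finite field extensions $L'$ that contain one of the $L_r$. Since $P\otimes Z\cong Z[1]$, the morphism $\nu_0$ gives
\[
\nu:Z\tw{-1}[2]\to Z.
\]

\begin{lem}\label{lz}
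Over $k_1$ we have $\homm(Z\tw{-j},Z[n])=0$ for all $j\ge2$ and all $n$.
\end{lem}
\begin{proof}
The objects $\mg(L')$ above are self-dual and kill $Z$. So our group equals $\homm(\oo,Z\tw{j}[n])$. For $j\ge 2$, motivic and \'etale cohomology of weight $j$ of any finite extension of $k_1$ agree in all degrees. Indeed, they agree in degrees at most $j$ by \cite{vbk}, and both vanish in higher degrees. Both theories commute with coproducts of coefficients, so they also agree with coefficients in $Z$. But the \'etale realization of $Z$ is zero.
\end{proof}

Next we imitate the logarithm motive. Put $Q_0=Z$, and let $\iota:Z\to Q_0$ be the identity. For $n\ge1$ we define distinguished triangles
\begin{equation}\label{eq}
Q_{n-1}\tw{-1}[2]\stackrel{\partial}{\to}Z\stackrel{\iota}{\to}Q_n\stackrel{\mu}{\to}Q_{n-1}\tw{-1}[3],\qquad \partial\circ\iota\tw{-1}[2]=\nu,
\end{equation}
by induction. The cone of $Z\to Q_{n-1}$ is an iterated extension of shifts of $Z\tw{-j}$ with $j\ge1$. So Lemma \ref{lz} provides the required extension $\partial$ of $\nu$.

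We pull all these data back to $k$, keeping the notation. For $n\ge0$ put
\[
B_n=Q_n\otimes\yy[-3n],\qquad B'_n=Q_{n-1}\otimes\yy\tw{-1}[3-3n],
\]
where $Q_{-1}=0$. We have morphisms $\mu:B_n\to B_n'$, with fibre $Z\otimes\yy[-3n]$, and $\ep:B_n\to B'_{n+1}$. We define
\[
N=\fib\Bigl(\mu-\ep:\bigoplus_{n\ge0}B_n\to\bigoplus_{n\ge0}B'_n\Bigr).
\]

\begin{pr}\label{ptel}
The motive $N$ is effective, and it belongs to $DM_{[1-d,d]}$.
\end{pr}
\begin{proof}
We show that $N$ vanishes in the quotients of $DM$ by $DM^{eff}$ and by $DM_{[1-d,d]}$. In both of them $Z\otimes\yy=0$. So $\mu:B_n\to B_n'$ is invertible, and $N[1]$ is the homotopy colimit of the morphisms $x=\mu^{-1}\ep:B_n\to B_{n+1}$. It is enough to check that any $\ell$ consecutive ones compose to zero. We omit shifts and signs. Note that $\mu$ and $\ep$ commute, since they act on different tensor factors.

Modulo $DM^{eff}$ the morphisms $\mu\tw{j}$ are invertible for all $j\ge0$. From $\mu\circ x=\ep$ we get $x\circ\mu\tw{1}=\ep\tw{1}$. Hence $x^\ell\circ\mu^\ell=\ep^\ell=0$, where $\mu^\ell:Q_{n+\ell}\otimes\yy\tw{\ell}\to Q_n\otimes\yy$ is invertible. So $x^\ell=0$.

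Modulo $DM_{[1-d,d]}$ the morphisms $\mu\tw{-j}$ are invertible for $0\le j<d$. As $\mu^d\circ x^d=\ep^d$, by (\ref{enil}) the morphism $x^d$ factors through $Q_n\otimes\pi$. Also $\mu\circ\pi\circ x=\pi\tw{-1}\circ\ep=0$. In this formula $\mu$ is the morphism from (\ref{eq}); it is invertible, since $Z$ vanishes in our quotient. So $\pi\circ x=0$ and $x^{d+1}=0$.
\end{proof}

\section{Bounding the dimension from below}\label{sdet}

Put $\cu=DM_{[0,d]}$ over $k$. Our goal is to show that $N\notin\cu$.

In \S\ref{smod} we pass to models over a discrete valuation ring. In \S\ref{sfun} we construct an exact sequence of modules over the category of models. It gives an operation of degree $3$, which is computed in \S\ref{sop}. The proof ends in \S\ref{send}.

\subsection{Models}\label{smod}

Let $\ro=k_0[t]_{(t)}$, and let $i$ and $j$ be the inclusions of the closed and the generic point of $\spe\ro$. We use the categories of $cdh$-motives of \cite{cd} and their six operations; over fields they agree with $DM$.

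We consider two kinds of connected regular projective $\ro$-schemes $f:\xx\to\spe\ro$ of dimension $d+1$. The \emph{flat} ones are flat over $\ro$, and their special fibre $\xx_0$ has strict normal crossings support. The \emph{vertical} ones are smooth projective $k_0$-varieties; for them $\xx_0=\xx$. Let $\hu$ be the full subcategory of $DM(\ro)$ on the finite sums of the objects $\mg(\xx)=f_*\oo\tw{d}$. Let $\cu_\ro$ be the localizing subcategory that it generates.

A \emph{trait} is a discrete valuation ring $V$ that dominates $\ro$ and is essentially of finite type over it. Its residue field is $\ka_V$. We write $\xx_V$ for $\xx\times_\ro\spe V$. A prime $1$-cycle on $\xx_V$ is either \emph{vertical} (a curve over $\ka_V$) or \emph{horizontal} (finite and flat over $V$).

\begin{pr}\label{pmod}
1. $\hu$ is negative, and $\homm(\mg(\xx'),\mg(\xx))=CH_{d+1}(\xx'\times_\ro\xx)$.

2. Let $V$ be a trait such that $\ka=\ka_V$ has dimension $d$. Then $\xx\mapsto CH_1(\xx_V)$ and $\xx\mapsto CH_1(\xx_{0,\ka})$ are covariant functors on $\hu$, and the map from the second to the first is natural. Let $z$ be a prime $1$-cycle on $\xx'_V$, with normalization $\tilde z$ and projection $\sigma:\tilde z\to\xx'$. For $\gamma:\mg(\xx')\to\mg(\xx)$, the class $\gamma_*z$ is the push-forward to $\xx_V$ of the refined Gysin pullback $\sigma^!\gamma\in CH_1(\tilde z\times_\ro\xx)$.

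3. We have $j_!\cu\subset\cu_\ro$. For $W\in\cu_\ro$ the cone of $j_!j^*W\to W$ lies in the localizing subcategory generated by vertical objects.
\end{pr}
\begin{proof}
1,2. These are the usual properties of relative Chow motives \cite{ch}, \cite{jin}. Since \cite{jin} has rational coefficients, we recall the argument. By continuity we may replace $\spe\ro$ by small neighbourhoods $\mathbb{B}$ of $0\in\mathbb{A}^1_{k_0}$. For a smooth $k_0$-variety $g:U\to\mathbb{B}$, base change and purity give
\[
\homm(g_!\oo\tw{d},\mg(\xx)[n])\cong H^{BM}_{2d+2-n,\,d+1}(U\times_{\mathbb{B}}\xx).
\]
This Borel--Moore motivic homology group vanishes for $n>0$ and equals $CH_{d+1}$ for $n=0$ \cite[\S8]{cd}. The identification respects proper push-forwards and Gysin maps in $U$ \cite{djk}.

Taking $U=\xx'$ gives assertion 1. Letting $U$ run over the models of $V$ or of $\ka$ gives the functors in assertion 2. The morphism defined by a prime cycle on $U\times_{\mathbb{B}}\xx'$ is the composite of two maps attached to a resolution of this cycle: the adjunction map for its proper projection to $U$, and the Gysin map for its projection to $\xx'$. This gives the formula for $\gamma_*z$.

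3. By resolution of singularities, $\cu$ is generated by the objects $j^*\mg(\xx)$ for flat $\xx$. The cone of $j_!j^*\mg(\xx)\to\mg(\xx)$ is $i_*i^*\mg(\xx)$. By descent for the covering of $\xx_0$ by its components, $i^*\mg(\xx)$ lies in $DM_{[0,d]}(k_0)$. The vertical objects generate $i_*DM_{[-1,d]}(k_0)$, and the assertion follows.
\end{proof}

\subsection{An exact sequence of modules}\label{sfun}

A trait $V$ is \emph{special} if $\ka_V$ is. Write $t=f\varpi^{e_V}$, where $\varpi$ is a uniformizer and $f$ is a unit. A special trait has \emph{type $0$} if $\ell\nmid e_V$. If $\ell\mid e_V$, the class of $f$ in $\ka_V^*/\ka_V^{*\ell}$ does not depend on $\varpi$. Then $V$ has \emph{type $1$} if this class is trivial, and \emph{type $2$} otherwise.

An extension of special traits has residue degree prime to $\ell$. So a special trait that dominates one of type $1$ or $2$ has the same type. Each special $\ka$ is the residue field of traits of all three types: localize $\ka[t]$, $\ka[t^{1/\ell}]$ and $\ka[(at)^{1/\ell}]$.

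For a flat $\xx$ and a component $E$ of $\xx_0$, let $V_E$ be the local ring of $\xx$ at the generic point of $E$, and put $e_E=e_{V_E}$. The type of a special $E$ is that of $V_E$.

\begin{lem}\label{ldich}
Let $\xx$ be flat and let $V$ be special. An $\ro$-morphism $\spe V\to\xx$ factors either through $V_E$ for a special component $E$, or through a trait $V_0\subset V$ whose residue field is not split.
\end{lem}
\begin{proof}
Let $V_0$ be the intersection of $V$ with the residue field of the image of the generic point. It is a trait by Zariski's lemma, and our morphism factors through it. If $\ka_{V_0}$ is split, then it is special by Proposition \ref{psb}(4). So it has dimension $d$, and $V_0$ is a divisorial valuation ring of the function field of $\xx$. If its centre had codimension at least $2$, then $\ka_{V_0}$ would be ruled by Abhyankar's theorem \cite{ab}. This is excluded by Proposition \ref{psb}(4).
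\end{proof}

Let $V$ be a trait with split residue field. We define functionals with values in $\ff$ on the group of $1$-cycles $z$ on $\xx_V$. For a vertical $\xx$ we have the functionals $\la_\beta$. For a flat $\xx$ and a special component $E$ we define the following two:
\begin{itemize}
\item $\de_E(z)$ is the degree over $\ka_V$ of the intersection of $z$ with the Cartier divisor $E$;
\item $\la_E(z)$ is the value of $\la_E$ on the part of $z$ that consists of vertical curves lying in $E_{\ka_V}$.
\end{itemize}
Each of these functionals $\phi$ has the following properties.
\begin{enumerate}
\item[(a)] For an extension $V\subset V'$ with ramification index $e(V'/V)$ we have $\phi(z_{V'})=e(V'/V)\phi(z)$.
\item[(b)] If $z$ is pulled back from a trait with non-split residue field, then $\phi(z)=0$. Indeed, over such a field the zero-cycles on $E$ and the $1$-cycles on $Y$ have degree divisible by $\ell$.
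\item[(c)] Let $V_r$ be the local rings of the normalization of $V$ in a finite extension, and let $z$ be a cycle over this normalization. The value of $\phi$ on the push-forward of $z$ is $\sum_r[\ka_{V_r}:\ka_V]\,\phi(z_{V_r})$.
\end{enumerate}
If $V$ is special, only the special $V_r$ contribute in (c). A special trait with centre on $E$ dominates $V_E$ by Proposition \ref{psb}(5). So for a horizontal prime cycle $z$ over a special $V$ we obtain
\begin{equation}\label{edelta}
\de_E(z)=\sum_r[\ka_{V_r}:\ka_V]\,e(V_r/V_E),
\end{equation}
where $V_r$ runs over the special local rings of $\tilde z$ that dominate $V_E$.

\begin{lem}\label{lfun}
Let $\xx$ be flat, let $E$ and $V$ be special, and put $\ka=\ka_V$.

1. $\de_E$ factors through $CH_1(\xx_V)$ and kills vertical cycles. It is zero if $V$ has type $1$ or $2$ and $E$ has a different type.

2. $\la_E$ kills the curves that lie in other components, and it defines a functional on $CH_1(\xx_{0,\ka})$.

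3. If one of $E$ and $V$ has type $1$ and the other has type $2$, then $\la_E$ factors through $CH_1(\xx_V)$.
\end{lem}
\begin{proof}
1. Intersection with a Cartier divisor respects rational equivalence. The intersection of $E$ with a vertical curve is represented by a zero-cycle lying over a proper closed subset of $E$; for a curve in $E_\ka$, represent $\ro(E)|_E$ by a divisor defined over $k_0$. Its degree vanishes by Proposition \ref{psb}(5).

For the last claim use (\ref{edelta}). All the $V_r$ have the type of $V$. So the sum is empty unless $E$ has type $0$, and in that case $\ell\mid e(V_r/V_E)$.

2. For a curve in $(E\cap E'')_\ka$, where $E''$ is another component, apply Proposition \ref{psb}(5) again. The second claim follows, since every integral surface in $\xx_{0,\ka}$ lies in some component.

3. By assertion 2 we only have to consider divisors of functions on the normalization $\Sigma$ of a surface that is flat over $V$. We show that $\la_E$ vanishes on the image of each vertical prime divisor $C$ of $\Sigma$.

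Suppose it does not. Then $C$ maps to $E_\ka$, and its normalization has a closed point $c$ of degree prime to $\ell$. The field $\ka(c)$ is special. So $c$ maps to the generic point of $E$, and $\ka(c)$ has degree prime to $\ell$ over both $\ka$ and $k_0(E)$.

The local ring $\ro_{\Sigma,C}$ dominates both $V$ and $V_E$. Write $t=f_V\varpi_V^{e_V}=f_E\varpi_E^{e_E}$. Both exponents are divisible by $\ell$, so $f_V/f_E$ is the $\ell$th power of a unit of $\ro_{\Sigma,C}$. Its residue is a unit at $c$; hence $f_V/f_E$ is an $\ell$th power in $\ka(c)$. Therefore $E$ and $V$ have the same type, a contradiction.
\end{proof}

\begin{defi}
We attach to $\xx$ four spaces of linear functionals, on the direct sums of the groups in the second column below. If $\xx$ is vertical, each of the four spaces consists of all the $\la_\beta$. If $\xx$ is flat, they are spanned by the functionals in the third column, where $E$ is always special.
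\[
\begin{array}{l|l|l}
\cf(\xx)&CH_1(\xx_V),\ V\text{ special}&\text{all }\de_E\\
\cg_1(\xx)&CH_1(\xx_V),\ V\text{ of type }2&\la_E\text{ of type }1,\ \de_E\text{ of type }2\\
\cg_2(\xx)&CH_1(\xx_V),\ V\text{ of type }1&\la_E\text{ of type }2,\ \de_E\text{ of type }1\\
\cf'(\xx)&CH_1(\xx_{0,\ka}),\ \ka\text{ special}&\text{all }\la_E
\end{array}
\]
Let $S(\xx)\subset\cf(\xx)$ be spanned by the $\de_E$ of type $0$. It is zero for a vertical $\xx$.
\end{defi}

For a flat $\xx$ the listed functionals are bases. To see this, evaluate them on the tautological $V_E$-points and on curves in the $E_\ka$, and use Lemma \ref{llam}.

\begin{pr}\label{pseq}
These five spaces are $\hu$-modules, and there is an exact sequence
\begin{equation}\label{eseq}
0\to S\to\cf\to\cg_1\oplus\cg_2\to\cf'\to S\to0.
\end{equation}
Here the map out of $\cf$ is given by restriction, the next map is the difference of the restrictions to vertical cycles, and the last one is $\la_E\mapsto e_E\de_E$.
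\end{pr}
\begin{proof}
Let $\gamma:\mg(\xx')\to\mg(\xx)$ be a morphism, and let $\phi$ be one of the generators of one of the four spaces for $\xx$. We compute $\gamma^*\phi$ on prime cycles $z$ by means of Proposition \ref{pmod}(2).

\emph{Vertical cycles.} Let $z$ lie in $E'_\ka$, where $E'$ is a component of $\xx'_0$. Then $\gamma_*z$ is the image of $z$ under the restriction $\gamma|_{E'}$, which is a cycle class on $E'\times\xx_0$.

If $\phi=\de_E$, then $\phi(\gamma_*z)=0$. Otherwise $\phi(\gamma_*z)=\la_{\beta'}(z)$ for a certain $\beta'\in CH^d(E'\times Y)$. For $\phi=\la_\beta$ it is $\beta\circ\gamma|_{E'}$. For $\phi=\la_E$ it is the composite of $\beta_E$ with the part of a representative of $\gamma|_{E'}$ that lies in $E'\times E$; see Lemma \ref{lfun}(2). This settles the case of a vertical $\xx'$.

From now on $\xx'$ is flat. By Lemma \ref{llam}, on vertical cycles we have $\gamma^*\phi=\sum n_{E'}\la_{E'}$. Here $E'$ runs over the special components, and $n_{E'}$ is the degree of $\beta'$ over $E'$ (it is zero for $\phi=\de_E$).

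Choose a cycle $z_{E'}$ that represents the restriction of $\gamma$ to $\xx_{V_{E'}}$. Over the generic point of $E'$, the class $\gamma|_{E'}$ is the intersection of $z_{E'}$ with the divisor of a uniformizer of $V_{E'}$. Only horizontal components contribute to it. So $n_{E'}=0$ if $\xx$ is vertical. For $\phi=\la_E$ we get
\[
n_{E'}=\sum_r[\ka_{V_r}:k_0(E')]\,e(V_r/V_{E'}),
\]
where the sum runs over the same traits, with the same multiplicities, as in formula (\ref{edelta}) for $\de_E(z_{E'})$. This has two consequences:
\begin{enumerate}
\item[(i)] $e_{E'}n_{E'}=e_E\,\de_E(z_{E'})$;
\item[(ii)] if $E$ has type $1$ or $2$ and $n_{E'}\ne0$, then $E'$ has the type of $E$.
\end{enumerate}
For (ii), take an $r$ with $\ell\nmid e(V_r/V_{E'})$. Since $\ell\mid e_{V_r}$, we get $\ell\mid e_{E'}$. So $E$, $V_r$ and $E'$ all have the same type.

\emph{Horizontal cycles.} Let $z$ be horizontal over a trait $V$ in the domain of $\phi$. Let $\sigma_r:\spe V_r\to\xx'$ be given by the special local rings of $\tilde z$. These traits also belong to the domain of $\phi$, so $\phi$ respects rational equivalence over them. By (c),
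\[
\phi(\gamma_*z)=\sum_r[\ka_{V_r}:\ka_V]\,\phi(\sigma_r^!\gamma).
\]
Apply Lemma \ref{ldich} to $\sigma_r$. If it factors through a trait with non-split residue field, then $\phi(\sigma_r^!\gamma)=0$ by (b). If it factors through $V_{E'}$, then $\sigma_r^!\gamma$ is the pullback of $z_{E'}$, and $\phi(\sigma_r^!\gamma)=e(V_r/V_{E'})\phi(z_{E'})$ by (a). Comparing with (\ref{edelta}) we obtain $\phi(\gamma_*z)=\sum\phi(z_{E'})\de_{E'}(z)$.

\emph{Conclusion.} On all the cycles in the domain of $\phi$ we have
\begin{equation}\label{epull}
\gamma^*\phi=\sum_{E'}\bigl(n_{E'}\la_{E'}+\phi(z_{E'})\de_{E'}\bigr).
\end{equation}
By (ii) and Lemma \ref{lfun}(1), this functional lies in the required space. So $\cf$, $\cg_1$, $\cg_2$ and $\cf'$ are modules, and the restriction maps are natural. By (i), the rule $\la_E\mapsto e_E\de_E$, extended by zero on vertical objects, is a natural map $\cf'\to\cf$. Its image is $S$.

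On a vertical $\xx$ the sequence has the form $0\to\Lambda\to\Lambda^2\to\Lambda\to0$, with the diagonal and the difference maps. On a flat $\xx$ its exactness is read off from the bases.
\end{proof}

\subsection{An operation of degree three}\label{sop}

By Proposition \ref{pheart}(1), the sequence (\ref{eseq}) gives a morphism $\eta:\underline S\to\underline S[3]$ in $\cu_\ro$. For $M\in\cu$ put
\[
H^n(M)=\homm(j_!M,\underline S[n]).
\]
This cohomology theory converts coproducts into products, and $\eta$ acts on it with degree $3$. Since $S$ vanishes on vertical objects, Proposition \ref{pmod}(3) gives $H^n(j^*W)=\homm(W,\underline S[n])$ for all $W\in\cu_\ro$.

\begin{pr}\label{pop}
1. For a smooth projective $X$ over $k$ of dimension at most $d$, the group $H^*(\mg(X))$ is concentrated in degree $0$. It vanishes if $\dim X<d$.

2. The map $H^*(Z\otimes\yy)\to H^*(\yy)$ is bijective, and $H^0(\yy)=\ff$.

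3. Let $W$ be the cone of $\nu\otimes\ep:Z\otimes\yy[2]\to Z\otimes\yy$. Then $\eta:H^0(W)\to H^3(W)$ is an isomorphism of one-dimensional spaces.
\end{pr}
\begin{proof}
1. If $X$ has dimension $d$ and $\xx$ is a flat model of $X$, then $H^*(\mg(X))=S(\xx)$. If $\dim X<d$, then $\mg(X)$ is a retract of $\mg(X\times\p^{d-\dim X})$. This product has a model all of whose components are ruled, and so not special.

2. For a finite extension $L'$ of $k$, let $\ro_{L'}$ be the normalization of $\ro$ in $L'$. Then $Y_{\ro_{L'}}$ is a flat model of $Y_{L'}$. For $L'=k$ it has one component $E$, which has type $0$.

Suppose that $L'$ contains some $L_r$. The extension $L_0$ is inert at $t=0$, while $L_1$ and $L_2$ are totally ramified. So at each prime of $\ro_{L'}$ either the ramification index or the residue degree is divisible by $\ell$. Hence there are no components of type $0$ (see Proposition \ref{psb}(4)), and $H^*(\yy\otimes\mg(L'))=0$. Now use the description of the fibre of $\oo\to Z$.

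3. We have $W=Z\otimes W'$, where $W'$ is the cone of $\nu_0\otimes\ep:P\otimes\yy[1]\to\yy$. As in assertion 2, $H^*(W)=H^*(W')$.

Let $P_\ro$ be the cone of the unit $\oo\to g_*\oo$, where $g:\spe\ro_L\to\spe\ro$ is the projection. By adjunction we get a morphism $P_\ro\otimes\yy[1]\to j_*\yy$, and its cone is a model of $W'$. Since $j_*\yy=\co(i_*\yy\tw{-1}\to\mg(Y_\ro))$, this model has a filtration whose complex $W_\bullet$ is
\[
W_3=\mg(Y_\ro)\to W_2=\mg(Y_{\ro_L})\to W_1=i_*\yy\tw{-1}\to W_0=\mg(Y_\ro).
\]
Here $W_1$ is the retract of the vertical object $Y\times\p^1$ given by $Y\times\{0\}$. We write $\la_Y$ for the functional on it that is defined by the projection to $Y$.

The first differential is the transposed graph of $Y_{\ro_L}\to Y_\ro$, and the last one is the inclusion of the special fibre. On the summand $\mg(Y_{\ro_{L_2}})$ the middle differential is the vertical cycle $c\,\ep$, where $c\in\ff$ is the residue of $u_2$. We have $c\ne0$, because $u_2$ is the inverse of a uniformizer.

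The special fibre of $Y_{\ro_L}$ has a non-special component for $L_0$, a component $E_1$ of type $1$, and a component $E_2$ of type $2$. So $S(W_1)=S(W_2)=0$, and $H^0(W')$ and $H^3(W')$ are both spanned by $\de_E$. By Proposition \ref{pheart}(2) we may compute $\eta(\de_E)$, up to sign, by a chase along (\ref{eseq}).

Lift $\de_E$ to $\la_E\in\cf'(W_0)$. Its differential is $\la_Y\in\cf'(W_1)$, which we lift to $(\la_Y,0)\in(\cg_1\oplus\cg_2)(W_1)$. The generic fibre of $\ep$ is a line. So by (\ref{epull}) the differential of this element is $(c\,\de_{E_2},0)$; there is no term $\la_{E_1}$, as $W_1$ is vertical. This is the image of $c\,\de_{E_2}\in\cf(W_2)$. Finally, $V_{E_2}$ is totally ramified over $V_E$. Hence by (\ref{edelta}) and (\ref{epull}) the differential of $c\,\de_{E_2}$ is $c\,\de_E\ne0$.
\end{proof}

\subsection{The failure of the unbounded formula}\label{send}

\begin{pr}\label{pnot}
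The motive $N$ does not belong to $\cu$.
\end{pr}
\begin{proof}
Let $N_n$ be the fibre of $\mu-\ep:\bigoplus_{r\le n}B_r\to\bigoplus_{r\le n}B'_r$. The projections give a tower
\[
N\to\dots\to N_1\to N_0=Z\otimes\yy.
\]
The fibre of $N_n\to N_{n-1}$ is $Z\otimes\yy[-3n]$. So $N_n\in\cu$, and $H^*(N_n)$ is one-dimensional in each of the degrees $0,-3,\dots,-3n$ and zero in the other degrees.

Put $N_{-1}=0$. By (\ref{eq}), for $r\ge1$ the two layers of the fibre of $N_r\to N_{r-2}$ are attached by $\pm\,\partial\circ\ep\circ\iota=\pm\,\nu\otimes\ep$. So this fibre is $W[-3r]$. By Proposition \ref{pop}(3), the map $\eta:H^{-3r}(N_n)\to H^{3-3r}(N_n)$ is bijective for $1\le r\le n$. Hence, for a generator $s$ of $H^0(N_0)$,
\begin{equation}\label{ediv}
\text{the image of $s$ in $H^0(N_n)$ belongs to $\eta^nH^{-3n}(N_n)$ for every $n$.}
\end{equation}

Next we extend $H^*$ to the localizing subcategory $\cu'\supset\cu$ generated by the Chow motives $\mg(X)\tw{-r}$, where $X$ is smooth projective of dimension $d$ and $r\ge0$. For $r>0$, a morphism $\mg(X')\tw{-r}\to\mg(X)$ is a cycle of dimension $d-r$. It factors through the motive of a resolution of its support, and $H^0$ kills that motive by Proposition \ref{pop}(1). So we obtain a module over the generators of $\cu'$ if we extend $H^0$ by zero on all the objects with $r>0$. By Proposition \ref{pheart}(1,3), the corresponding cohomology theory on $\cu'$ extends $H^*$.

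Let $T$ be the fibre of $\ep:\yy\to\yy\tw{-1}$; it is a compact object of $\cu'$. The morphisms $\yy\to B_0$ and $\yy\tw{-1}\to B_1'$ induced by $\oo\to Z$ give a morphism $T\to N$. Its composite with $N\to N_0$ is $T\to\yy\to Z\otimes\yy$. Since $H^*(\yy\tw{-1})=0$, the image of $s$ in $H^0(T)$ is not zero.

Now suppose that $N\in\cu$. Then $T\to N$ factors through a compact object $T'$ of $\cu$ \cite[Theorem 4.3.3]{nee}. By Proposition \ref{pop}(1) we have $H^{-3n}(T')=0$ for large $n$. The composite $T'\to N\to N_0$ factors through $N_n$. So by (\ref{ediv}) the image of $s$ in $H^0(T')$ is zero, and hence so is its image in $H^0(T)$. This is a contradiction.
\end{proof}

\begin{theo}\label{tneg}
Let $k=\mathbb{C}(a,b,t)$, and let $\ell$ be an odd prime that is not invertible in $R$. Assume that $i\ge\ell-2$ and $m=i+\ell-1$. Then there is an object of $d_{\le m}\dmer$ that belongs to $\dmer(i)$ but not to $d_{\le m-i}\dmer(i)$.
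\end{theo}
\begin{proof}
Choose a triangle $N'\to N\to N''$ in $DM^{eff}_{\ff}$ with $N'\in d_{\le d}$ and with $N''$ right orthogonal to $d_{\le d}$. By Proposition \ref{pnot}, $N''\ne0$. By Proposition \ref{ptel}, $N''\in DM_{[1-d,d]}$. So $N''\tw{i}\in d_{\le d+i}=d_{\le m}$ for $i\ge d-1$.

The functor $\Phi=-\otimes_\ff R/\ell R:DM^{eff}_\ff\to\dmer$ is exact and commutes with coproducts and twists. It sends $\mg(X)$ to the tensor product of the $R$-linear motive of $X$ with the $R$-module $R/\ell R$. So it respects the dimension filtration, and $\Phi(N'')\tw{i}\in d_{\le m}\dmer$.

The sheaf $h_n(\Phi(N''))$ is a non-empty direct sum of copies of $h_n(N'')$. By Lemma \ref{lorth}(1), $\Phi(N'')$ is therefore a non-zero object right orthogonal to $d_{\le d}\dmer$. By cancellation, $\Phi(N'')\tw{i}$ does not belong to $d_{\le d}\dmer(i)$.
\end{proof}

\begin{rema}\label{rend}
1. The functor $\ihom(R\tw{i},-)$ sends our object to $\Phi(N'')$, so it does not map $d_{\le m}\dmer$ into $d_{\le m-i}\dmer$. Thus all the equivalent conditions of \cite[Proposition 2.2.1(II)]{bo} fail for these $R$, $m$ and $i$. For $\ell=3$ and $i=1$ this shows that the integral analogue of \cite[Conjecture 4.22]{ay} is false for threefolds.

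2. The relative theorem \cite[Theorem 3.4.2(II)]{bo} includes the case of $cdh$-motives over a field. So its boundedness hypothesis cannot be dropped either.

3. The construction uses torsion phenomena essentially, and it uses $\ell>2$ in applying Proposition \ref{psb}(1) to curves. We leave $(*)$ open for unbounded complexes when $R$ is a $\z_{(2)}$-algebra (in particular, a $\q$-algebra), and also when $k$ is algebraically closed.
\end{rema}

\end{document}
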